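\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\phg}{phg}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\Mo}{\mathring M}
\newcommand{\VT}{{}^{\mathcal V}TM}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Polyhomogeneity along the Ricci--DeTurck flow]
{A commutator proof that the Ricci--DeTurck flow preserves polyhomogeneity at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

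\begin{abstract}
Ammar proved that the Ricci--DeTurck flow preserves the polyhomogeneity of
metrics attached to a fibred Lie structure at infinity for a short time, and
for as long as it exists if the initial metric is asymptotically Einstein. We
give a short proof in which the only parabolic estimate is the maximum
principle. The expansion is detected by applying polynomials in a radial vector
field to the solution, so no equation has to be solved on the boundary. The
argument works for every Lie structure at infinity and on the whole interval of
existence, with no Einstein condition.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

This article concerns the asymptotic expansion, at spatial infinity, of a
complete metric evolving by the Ricci flow. The flow is due to
Hamilton~\cite{Ham}, and DeTurck~\cite{DeT} showed how a choice of gauge turns
it into a quasi-linear parabolic system. For complete metrics of bounded
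curvature, short-time existence is a theorem of Shi~\cite{Shi} and uniqueness is
a theorem of Chen and Zhu~\cite{CZ}. Many such metrics are \emph{polyhomogeneous}:
on a suitable compactification they have an expansion in terms
$x^z(\log x)^k$, where $x$ defines a boundary hypersurface. Does the flow
preserve this property?

The question was first studied for one geometry at a time. Lott and
Zhang~\cite{LZ1,LZ2} determined the leading asymptotics of the K\"ahler--Ricci
flow on quasi-projective manifolds, and Rochon and Zhang~\cite{RZ} found full
expansions in the finite volume case. Albin, Aldana and Rochon~\cite{AAR} treated
surfaces with cusps and funnels, Bahuaud~\cite{Bah} conformally compact
asymptotically hyperbolic metrics, and Rochon~\cite{Roc} their complex analogues.
Ammar~\cite{Amm} then obtained a general result for those Lie structures at
infinity~\cite{ALN} which he calls \emph{fibred}. Assuming a positive injectivity
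radius (which is in fact automatic~\cite{Bui}), he proved that the
Ricci--DeTurck flow preserves polyhomogeneity for a short time, and for as long
as it exists if the initial metric is asymptotically Einstein. Both assertions,
with the same index family, are contained in the following statement (see
Theorem~\ref{thm:main}).

\begin{thm}\label{thm:intro}
Let $(M,\cV)$ be a Lie structure at infinity, and let $g_0$ be a $\cV$-metric
that is polyhomogeneous with respect to a positive index family $\cG$. Then the
Ricci--DeTurck flow starting at $g_0$, normalized or not, is polyhomogeneous for
as long as it exists, with respect to the family $\cG_\infty$ generated by $\cG$
under addition.
\end{thm}

The proof in~\cite{Amm}, which extends that of~\cite{Roc}, constructs each
coefficient of the expansion by solving parabolic equations in the fibres of a
boundary face. This requires a theory of families of fibred structures, Schauder
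estimates and fixed point theorems with parameters, logarithmic blow-ups, and an
induction on depth. The restriction to short times comes from the nonlinear
equation for the leading coefficient.

Here we only differentiate the solution we already have. The vector fields
tangent to the boundary form a Lie algebra containing $\cV$. Hence the
derivatives of the solution along them, taken all together, satisfy a closed
parabolic system, and the maximum principle bounds them. Moreover the radial
field $R=x\partial_x$ commutes with the linearized equation up to a gain of
$x^\delta$. The same maximum principle then shows that suitable polynomials in
$R$ annihilate the solution to higher and higher order, which is equivalent to
having an expansion.

These tools have a history. Commuting with tangential vector fields is the method
of Mazzeo~\cite{Maz}, carried over to the Ricci flow by Bahuaud~\cite{Bah} by
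means of the heat kernel. Weighted maximum principles are used for this problem
in~\cite{QSW,Roc,Amm}. The test for polyhomogeneity by polynomials in $R$ is
found in Melrose's work~\cite{Mel92,Mel}, and Joshi~\cite{Jos} combined such a
test with commutators for semilinear hyperbolic equations. Our contribution is to
observe that these tools suffice in the present generality.

In the first section we recall Lie structures at infinity. The second contains
the facts we need about expansions, which are essentially standard but are proved
here, followed by the maximum principle and its consequence for linear equations.
The third section deals with quasi-linear systems. In the last one we apply the
result to the Ricci--DeTurck flow, and then to the Ricci flow of metrics that are
smooth up to the boundary. No result of~\cite{Amm} is used.

\section{Manifolds with corners and Lie structures at infinity}

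Let $M$ be a compact manifold with corners in the sense of~\cite{Mel}, with
interior $\Mo$. Each boundary hypersurface $H$ has a defining function $\rho_H$,
and we put $\rho=\prod_H\rho_H$. We fix collars
$\{\rho_H\le1\}\simeq[0,1]\times H$ that are compatible at the corners: the
collars of $H_1,\dots,H_l$ meet in $[0,1]^l\times(H_1\cap\dots\cap H_l)$, the
$i$th interval being that of the $i$th collar. Such collars always
exist~\cite[\S1]{AM}, and they induce compatible collars in each $H$.

The smooth vector fields tangent to all boundary hypersurfaces form a Lie algebra
$\cV_b=\cV_b(M)$, finitely generated over $C^\infty(M)$. Choose $R_H\in\cV_b$
equal to $\rho_H\partial_{\rho_H}$ in the collar of $H$. In that collar, every
element of $\cV_b$ is $c_0R_H+\sum c_jY_j$ with $c_j$ smooth and
$Y_j\in\cV_b(H)$. Since $[R_H,Y_j]=0$ and $R_Hc_j$ vanishes on $H$,
\begin{equation}\label{eq:radial}
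[R_H,\cV_b]\subset\rho_H\cV_b .
\end{equation}

\begin{defi}[\cite{ALN}]
A \emph{Lie structure at infinity} is a Lie subalgebra $\cV\subset\cV_b$ which is
also a $C^\infty(M)$-submodule, isomorphic to the module of sections of a vector
bundle $\VT$ over $M$, such that the induced map $\VT\to TM$ is an isomorphism
over $\Mo$. A metric on $\Mo$ is \emph{compatible} if it comes from a smooth
metric on $\VT$. A \emph{$\cV$-metric} is a metric on $\Mo$ uniformly equivalent
to a compatible one.
\end{defi}

Fix such a structure. We realize $\VT$ as a subbundle of $M\times\mathbb R^m$,
write $\Pi$ for the orthogonal projection onto it, and set $V_i=\Pi e_i$, where
$(e_i)$ is the standard basis. The fields $V_1,\dots,V_m$ generate $\cV$. For a
function $f$ with values in a Euclidean space, we write
\[
Vf=(V_if)_i,\qquad Jf=(f,\,V_if,\,V_iV_jf)_{i,j}.
\]
Repeated indices are summed. For every vector field $X$,
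\begin{equation}\label{eq:comm}
[X,V_iV_j]=V_i[X,V_j]+V_j[X,V_i]+[[X,V_i],V_j].
\end{equation}

\begin{defi}
A \emph{weight} is a positive function $\omega\in C^\infty(\Mo)$ such that
$Z\log\omega\in C^\infty(M)$ for all $Z\in\cV$.
\end{defi}

Each $\rho_H$ is a weight, and so are products and real powers of weights. Every
weight satisfies $|V_iV_j\omega|\le C\omega$.

\begin{lem}\label{lem:weight}
There is a weight $\omega_0\ge1$ such that $|Xf|\le C_X\,\omega_0|Vf|$ for all
$X\in\cV_b$ and $f\in C^\infty(\Mo)$.
\end{lem}

\begin{proof}
Let $\mu$ and $\nu$ be smooth positive densities on the bundles $TM$ and $\VT$,
and define $\omega_0$ on $\Mo$ by $\nu=\omega_0\mu$. For $Z\in\cV$ we have
$Z\log\omega_0=\operatorname{div}_\nu Z-\operatorname{div}_\mu Z$. Both terms are
smooth on $M$, the first because $[Z,\cV]\subset\cV$. Thus $\omega_0$ is a weight.
If $c$ is the smooth matrix expressing a local frame of $\VT$ in a coordinate
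frame of $TM$, then $\omega_0$ is comparable to $|\det c|^{-1}$. So $\omega_0\ge1$
after multiplication by a constant, and the inequality is Cramer's rule.
\end{proof}

\section{Linear parabolic equations and polyhomogeneity}

Fix $0<T<\infty$. Functions are now smooth on $[0,T]\times\Mo$, possibly
independent of $t$. A vector-valued function belongs to a space when its
components do.

\begin{defi}
We write $f\in C^\infty_\cV$ if $Df$ is bounded for every product $D$ of elements
of $\cV$, including the empty product. We write $f\in\cA=\cA(M)$, and call $f$
\emph{conormal}, if the same holds for all products of $\partial_t$ and elements
of $\cV_b$.
\end{defi}

\begin{defi}
A \emph{positive index set} is a set $E\subset[0,\infty)\times\mathbb N_0$ such
that $(0,0)\in E$, $(0,1)\notin E$, each set $\{(z,k)\in E: z\le s\}$ is finite,
and $(z,k)\in E$ implies $(z+p,l)\in E$ for $p\in\mathbb N_0$ and $0\le l\le k$. A
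\emph{positive index family} $\cG$ assigns such a set $\cG(H)$ to each $H$. The
finite sums of elements of $\cG(H)$ form a positive index set $\cG_\infty(H)$,
which is closed under addition.
\end{defi}

\begin{defi}
The space $\cA^\cG_{\phg}=\cA^\cG_{\phg}([0,T]\times M)$ of \emph{polyhomogeneous}
functions is defined by induction on the dimension. It consists of the $f\in\cA$
for which, at each $H$, there are coefficients
$f_{z,k}\in\cA^{\cG|_H}_{\phg}([0,T]\times H)$ such that, in the collar of $H$,
\[
f-\sum_{(z,k)\in\cG(H),\ z\le N}f_{z,k}\,\rho_H^z(\log\rho_H)^k\in\rho_H^N\cA
\qquad\text{for all }N\in\mathbb N.
\]
Here $\cG|_H$ assigns $\cG(H')$ to the components of $H\cap H'$.
\end{defi}

This is the usual space, and it does not depend on the collars~\cite{Mel}. If
every $\cG(H)$ is $\mathbb N_0\times\{0\}$, it is $C^\infty([0,T]\times M)$.

From now on, $\cE$ is a positive index family closed under addition. We work at
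one hypersurface $H$ at a time and write $x=\rho_H$, $R=R_H$ and $E=\cE(H)$. Let
$\delta\in(0,1]$ be the smallest positive exponent $z$ occurring in $E$. Let
$\cS$ be the space of $f\in\cA$ that agree near $H$ with a finite sum
\[
\sum f_{z,k}\,x^z(\log x)^k,\qquad (z,k)\in E,\quad f_{z,k}\in\cA(H).
\]
Note that the coefficients are only required to be conormal. For $s>0$, set
\[
\cI^s=\{f\in\cA:\ f=O(x^{s-\epsilon})\text{ for all }\epsilon>0\},\qquad
\cP^s=\cS+\cI^s,\qquad \cP=\bigcap_{s>0}\cP^s .
\]
Then $\cS$ is a ring, $\cI^s$ is an ideal of $\cA$, and
$\cI^s\cI^{s'}\subset\cI^{s+s'}$. Clearly $\cA^\cE_{\phg}\subset\cP$.

\begin{lem}\label{lem:algebra}
\textup{(a)} $\cI^s$ is stable under $\partial_t$ and $\cV_b$. In particular,
$\cI^s\subset x^N\cA$ for $N<s$.

\textup{(b)} $\cP$ is a ring containing $C^\infty(M)$ and stable under
$\partial_t$ and $\cV_b$. If $f\in\cP$ is vector-valued and $\Phi$ is a smooth
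function on its target space, then $\Phi(f)\in\cP$.
\end{lem}

\begin{proof}
(a) This is the interpolation argument familiar from symbol
expansions~\cite[\S18.1]{Hor}. For a function $\varphi$ on an interval of length
$\tau$, and $l\ge2$, Taylor's formula gives
\[
\sup|\varphi'|\le C_l\big(\tau^{-1}\sup|\varphi|+\tau^{l-1}\sup|\varphi^{(l)}|\big).
\]
Let $X\in\cV_b$ or $X=\partial_t$. Apply this to $f\in\cI^s$ along an integral
curve of $X$ through a point where $x$ is small, with $\tau=x^\epsilon$ and
$(l-1)\epsilon\ge s$. Since $X\log x$ is bounded, $x$ changes by a bounded factor
along the curve. As $X^lf$ is bounded, we get $Xf=O(x^{s-2\epsilon})$.

(b) Each $\cP^s$ is a ring, and it contains $C^\infty(M)$ by Taylor's formula in
$x$. Near $H$, the operators $\partial_t$, $R$ and $\cV_b(H)$ preserve $\cS$.
With (a), this proves stability. Finally, write $f=f_0+r$, where $f_0\in\cS$ is
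independent of $x$ near $H$ and $r\in\cP\cap\cI^\delta$. Then
\[
\Phi(f)-\sum_{|\alpha|<l}\partial^\alpha\Phi(f_0)\,r^\alpha/\alpha!\in\cI^{l\delta}
\]
for every $l$, and $\partial^\alpha\Phi(f_0)\in\cS$.
\end{proof}

The test for expansions uses the polynomials
\[
p_s(\zeta)=\prod_{(z,k)\in E,\ z<s}(\zeta-z).
\]
On $0<x\le1$, the kernel of $p_s(R)$ has as a basis the functions
$x^z(\log x)^k$ with $(z,k)\in E$ and $z<s$. Note that $p_\delta(R)=R$.

\begin{lem}\label{lem:euler}
Let $f\in\cA$ and $\sigma\ge s>0$. Then $f\in\cP^s$ if and only if
$p_\sigma(R)f\in\cI^s$.
\end{lem}

\begin{proof}
Near $H$, the operator $p_\sigma(R)$ kills the terms with $z<s$, and the other
terms lie in $\cI^s$. This proves one implication.

Conversely, suppose $p_\sigma(R)f\in\cI^s$. If $z\ge s$, $h\in\cA$ and
$(R-z)h\in\cI^s$, then $h\in\cI^s$, because
\[
h(x)=x^zh(1)-\int_x^1(x/\xi)^z\,\big((R-z)h\big)(\xi)\,\frac{d\xi}{\xi}.
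\]
Removing these factors one by one gives $p_s(R)f\in\cI^s$. For $z<s$, the operator
\[
G_zh(x)=\int_0^1\tau^{-z}h(\tau x)\,\frac{d\tau}{\tau}
\]
commutes with $\partial_t$, $R$ and $\cV_b(H)$, preserves $\cI^s$ in the collar,
and satisfies $(R-z)G_zh=h$. Let $G$ be the product of the $G_z$ over the factors
of $p_s$. In the collar, $f-Gp_s(R)f$ is conormal and is killed by $p_s(R)$. Hence
\begin{equation}\label{eq:bar}
\bar f:=f-Gp_s(R)f=\sum_{(z,k)\in E,\ z<s}f_{z,k}\,x^z(\log x)^k .
\end{equation}
The functions $x^z(\log x)^k$ are linearly independent, so each $f_{z,k}$ is a
linear combination, with constant coefficients, of finitely many slices
$\bar f|_{x=x_j}$ with $0<x_j\le1$. Thus $f_{z,k}\in\cA(H)$ and $f\in\cP^s$.
\end{proof}

The next lemma is the only step that needs an induction over the corners.

\begin{lem}\label{lem:corners}
If $f\in\cP$ at every boundary hypersurface, then $f\in\cA^\cE_{\phg}$.
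\end{lem}

\begin{proof}
The coefficients $f_{z,k}$ at $H$ in~\eqref{eq:bar} do not depend on $s$, by
uniqueness of asymptotic expansions. The remainders have the required form by
Lemma~\ref{lem:algebra}(a). By induction on the dimension, it suffices to show
that each $f_{z,k}$, as a function on $H$, lies in $\cP$ at $H\cap H'$ for every
other hypersurface $H'$.

We mark objects attached to $H'$ with a prime, and work in the intersection of
the two collars, where $R'$ commutes with $R$ and $G$. Fix $s>z$, and choose
$\theta\in(0,1)$ such that $(1-\theta)s$ exceeds all the roots of $p_s$. For any
$\sigma>0$, the function $h=p_s(R)p'_\sigma(R')f$ is both $O(x^{s-\epsilon})$ and
$O(x'^{\,\sigma-\epsilon})$, by Lemmas~\ref{lem:euler} and~\ref{lem:algebra}(a).
Hence
\[
h=O\big(x^{(1-\theta)(s-\epsilon)}\,x'^{\,\theta(\sigma-\epsilon)}\big),
\]
and for small $\epsilon$ the operator $G$ preserves this bound. Therefore
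\[
p'_\sigma(R')\bar f=p'_\sigma(R')f-Gh=O\big(x'^{\,\theta(\sigma-\epsilon)}\big).
\]
Taking slices gives the same bound for $p'_\sigma(R')f_{z,k}$. By
Lemma~\ref{lem:euler} on $H$, we have $f_{z,k}\in\cP^{\theta\sigma}$ at $H\cap H'$,
and $\sigma$ is arbitrary.
\end{proof}

We now turn to parabolic equations. Let $(a^{ij})$ be a symmetric $m\times m$
matrix of functions, bounded and uniformly positive definite, and put
$\Box=\partial_t-a^{ij}V_iV_j$. This operator acts componentwise on vector-valued
functions.

\begin{prop}[Maximum principle]\label{prop:max}
Let $\omega$ and $\omega_1$ be weights. If a vector-valued function $\phi$
satisfies
\[
|\Box\phi|\le C(|V\phi|+|\phi|+\omega),\qquad |\phi(0)|\le C\omega,\qquad
|\phi|\le C\omega_1,
\]
then $|\phi|\le C'\omega$ on $[0,T]\times\Mo$ for some constant $C'$.
\end{prop}

\begin{proof}
Put $q=|\phi|^2$. Positivity of $(a^{ij})$ lets us absorb the gradient term:
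\[
\Box q=2\langle\phi,\Box\phi\rangle-2a^{ij}\langle V_i\phi,V_j\phi\rangle
\le C_1(q+\omega^2).
\]
For $\eta>0$, let $b=e^{Kt}\big((C^2+1)\omega^2+\eta\,\omega_1^2/\rho\big)$. Since
$\omega^2$ and $\omega_1^2/\rho$ are weights, we can choose $K>0$ independent of
$\eta$ so that $\Box b>2C_1b$. We have $b>q$ at $t=0$ and wherever $\rho$ is small
enough. If $b-q$ vanished somewhere, it would therefore do so for a first time
$t>0$, at a point of $\Mo$. At that point $\partial_t(b-q)\le0$ and the matrix
$V_iV_j(b-q)$ is positive semidefinite, so $\Box(b-q)\le0$. But there
$\Box q\le C_1(b+\omega^2)\le2C_1b<\Box b$, a contradiction. Hence $q<b$, and we
let $\eta\to0$.
\end{proof}

Consider a linear operator with bounded matrix coefficients $B^i$ and $B$,
\begin{equation}\label{eq:L}
L=\Box-B^iV_i-B .
\end{equation}
If the coefficients are conormal, Proposition~\ref{prop:max} with $\omega_1=1$ and
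$\omega=x^{s-\epsilon}$ shows that
\begin{equation}\label{eq:decay}
\phi\in\cA,\quad L\phi\in\cI^s,\quad\phi(0)\in\cI^s
\qquad\Longrightarrow\qquad\phi\in\cI^s .
\end{equation}

\begin{prop}\label{prop:gain}
Suppose that $a^{ij}$, $B^i$, $B$ are conormal and that
$Ra^{ij},RB^i,RB\in\cI^\delta$. If $v\in\cI^s$, and if $Lv$ and $v(0)$ lie in
$\cP^{s+\delta}$, then $v\in\cP^{s+\delta}$.
\end{prop}

\begin{proof}
By the hypothesis and~\eqref{eq:radial}, $[R,L]$ maps $\cI^s$ to $\cI^{s+\delta}$.
So does $[p(R),L]$ for every polynomial $p$, since
$[R^l,L]=\sum_{j<l}R^j[R,L]R^{l-1-j}$. Take $p=p_{s+\delta}$ and $\phi=p(R)v$. By
Lemma~\ref{lem:euler},
\[
L\phi=p(R)Lv-[p(R),L]v\in\cI^{s+\delta},\qquad\phi(0)\in\cI^{s+\delta}.
\]
Hence $\phi\in\cI^{s+\delta}$ by~\eqref{eq:decay}, and $v\in\cP^{s+\delta}$ by
Lemma~\ref{lem:euler} again.
\end{proof}

\section{Polyhomogeneity for quasi-linear parabolic systems}

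We consider systems of the form
\begin{equation}\label{eq:Q}
\partial_tu=\Phi(w,Ju):=a^{ij}(w,u)\,V_iV_ju+F(w,u,Vu).
\end{equation}
Here $u$ is the vector-valued unknown and $w$ is a given vector-valued function.
The scalar functions $a^{ij}$ and the map $F$ are defined and smooth for all
values of their arguments.

\begin{defi}
A function $u$ is \emph{admissible} if $u\in C^\infty_\cV$, $u(0)\in\cA$, and $u$
solves some system~\eqref{eq:Q} in which $w\in\cA$ and the matrix $a^{ij}(w,u)$ is
symmetric and uniformly positive definite.
\end{defi}

Let $u$ be admissible, and let $\Phi_w$ and $\Phi_J$ be the partial differentials
of $\Phi$ at $(w,Ju)$. The linearized operator
$L\phi=\partial_t\phi-\Phi_JJ\phi$ has the form~\eqref{eq:L}. Its coefficients are
smooth functions of $(w,Ju)$, hence bounded. Applying $X\in\cV_b$ to~\eqref{eq:Q}
gives
\begin{equation}\label{eq:X}
L(Xu)=\Phi_w\,Xw+\Phi_J\,[X,J]u .
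\end{equation}

\begin{prop}\label{prop:conormal}
Every admissible function is conormal.
\end{prop}

\begin{proof}
Let $u$ be admissible. Let $\cW$ be either $\cV$ or $\cV_b$, with generators
$X_1,\dots,X_r$, and put $U=(u,X_1u,\dots,X_ru)$. In both cases $\cV\subset\cW$ and
$[\cW,\cV]\subset\cW$. By~\eqref{eq:comm}, $Ju$ and $[X_\alpha,J]u$ are therefore
linear combinations of the components of $U$ and $VU$, with coefficients in
$C^\infty(M)$. Equations~\eqref{eq:Q} and~\eqref{eq:X} now have two consequences.
\begin{enumerate}
\item[(i)] $U$ solves a system~\eqref{eq:Q} with the same $a^{ij}$, after we adjoin
to $w$ the $X_\alpha w$ and finitely many elements of $C^\infty(M)$. So $U$ is
admissible as soon as $U\in C^\infty_\cV$.
\item[(ii)] $|\Box U|\le C(|VU|+|U|+1)$, since $\Phi_w$, $\Phi_J$, $F$ and
$X_\alpha w$ are bounded.
\end{enumerate}

First take $\cW=\cV_b$. We know that $U(0)$ is bounded, and $|U|\le C\omega_0$ by
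Lemma~\ref{lem:weight}. By (ii) and Proposition~\ref{prop:max} with $\omega=1$, $U$
is bounded. Thus \emph{$Xu$ is bounded for every admissible $u$ and every
$X\in\cV_b$}.

Next take $\cW=\cV$. By (i), $(u,Vu)$ is admissible. Iterating, we find that
$XV_{i_1}\cdots V_{i_l}u$ is bounded for all $X\in\cV_b$ and all
$i_1,\dots,i_l$. Since $[\cV,\cV_b]\subset\cV_b$, we can commute $X$ to the right
and conclude that $Xu\in C^\infty_\cV$.

Finally, return to $\cW=\cV_b$. We have just shown that $U\in C^\infty_\cV$, so $U$
is admissible by (i). Iterating, all $\cV_b$-derivatives of $u$ are bounded. The
derivatives that involve $\partial_t$ are then bounded by
differentiating~\eqref{eq:Q}.
\end{proof}

\begin{thm}\label{thm:quasi}
Let $\cE$ be a positive index family closed under addition, and let $u$ be an
admissible solution of~\eqref{eq:Q}. If $w$ and $u(0)$ lie in $\cA^\cE_{\phg}$,
then $u\in\cA^\cE_{\phg}$.
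\end{thm}

\begin{proof}
By Proposition~\ref{prop:conormal}, $u\in\cA$. By Lemma~\ref{lem:corners}, it
suffices to fix $H$ and to prove that $u\in\cP^s$ for $s=\delta,2\delta,\dots$

Take $X=R$ in~\eqref{eq:X}. We have $Rw,\,Ru(0)\in\cI^\delta$ by
Lemma~\ref{lem:euler}, and $[R,J]u\in\cI^1\subset\cI^\delta$ by~\eqref{eq:radial}.
Hence $Ru\in\cI^\delta$ by~\eqref{eq:decay}, that is, $u\in\cP^\delta$. Moreover
$RJu=JRu+[R,J]u\in\cI^\delta$. The coefficients of $L$ are smooth functions of
$(w,Ju)$, so they satisfy the hypothesis of Proposition~\ref{prop:gain}.

Now suppose $u\in\cP^s$ with $s\ge\delta$, and write $u=\bar u+v$ with
$\bar u\in\cS$ and $v\in\cI^s$. Taylor's formula for $\Phi$ at $(w,Ju)$ gives
\[
Lv=\Phi(w,Ju)-\Phi_JJv-\partial_t\bar u
=\big(\Phi(w,J\bar u)-\partial_t\bar u\big)+O(|Jv|^2).
\]
By Lemma~\ref{lem:algebra}, the term in parentheses lies in $\cP$, and the error,
which is conormal, lies in $\cI^{2s}\subset\cI^{s+\delta}$. Also
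$v(0)=u(0)-\bar u(0)\in\cP$. Proposition~\ref{prop:gain} gives
$v\in\cP^{s+\delta}$, so $u\in\cP^{s+\delta}$.
\end{proof}

\section{Polyhomogeneity along the Ricci--DeTurck flow}

A symmetric tensor $g$ on $\Mo$ is determined by its components $g(V_i,V_j)$. It
is polyhomogeneous, as a section of $\operatorname{Sym}^2({}^{\cV}T^*M)$, exactly
when these are polyhomogeneous functions. Let $g_0$ be a $\cV$-metric that is
polyhomogeneous with respect to a positive index family $\cG$. Tildes refer to
$g_0$.

\begin{defi}\label{def:flow}
For $\lambda\in\mathbb R$, the \emph{Ricci--DeTurck flow} is the equation
\begin{equation}\label{eq:RDT}
\partial_tg=-2\Ric(g)-2\lambda g+\mathcal L_Wg,\qquad
W=\operatorname{tr}_g(\nabla-\tilde\nabla),\qquad g(0)=g_0 .
\end{equation}
It is called \emph{normalized} if $\lambda\neq0$. A \emph{solution} on a time
interval is a smooth solution such that, on each compact subinterval, $g$ is
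uniformly equivalent to $g_0$ and each $\tilde\nabla^kg$ is bounded.
\end{defi}

This is the class of solutions considered in~\cite{Amm}. We recall two results of
Shi. First, by~\cite[Lemma~2.1]{Shi}, equation~\eqref{eq:RDT} reads
\begin{equation}\label{eq:shi}
\partial_tg=\operatorname{tr}_g\tilde\nabla^2g
+g^{-1}*g^{-1}*\tilde\nabla g*\tilde\nabla g
+g^{-1}*g*g_0^{-1}*\widetilde{\Rm}-2\lambda g,
\end{equation}
where $*$ stands for linear combinations of contractions. Second, if the initial
metric is complete and its curvature and all covariant derivatives of its
curvature are bounded, then~\eqref{eq:RDT} with $\lambda=0$ has a solution on an
interval whose length depends only on the dimension and on
$\sup|\widetilde{\Rm}|$; see~\cite[\S4]{Shi} and also~\cite{Sim}. A solution for
$\lambda\ne0$ is then $e^{-2\lambda t}g\big((e^{2\lambda t}-1)/2\lambda\big)$. Our
$g_0$ is complete because $\log\rho$ is proper with bounded gradient, and the
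curvature bounds appear in the next proof. So a solution exists for a short time.

\begin{prop}\label{prop:form}
If $g$ is a solution of~\eqref{eq:RDT} on $[0,T]$, then the matrix
$u=(g(V_i,V_j))$ is an admissible solution of a system~\eqref{eq:Q} in which $w$
and $u(0)$ lie in $\cA^{\cG_\infty}_{\phg}$.
\end{prop}

\begin{proof}
Put $u_0=u(0)$. The matrix $u+I-\Pi$ represents the direct sum of $g$ on $\VT$ and
the Euclidean metric on its orthogonal complement. It therefore stays in a compact
set of positive definite matrices, and
\[
g^{-1}=a^{ij}\,V_i\otimes V_j,\qquad (a^{ij})=(u+I-\Pi)^{-1}.
\]
The same holds for $g_0$, with $\tilde a=(u_0+I-\Pi)^{-1}$. Using a cutoff, we
replace matrix inversion by a globally defined smooth map that agrees with it on
this compact set.

Write $[V_i,V_j]=c_{ij}^kV_k$ with $c_{ij}^k\in C^\infty(M)$. By Koszul's formula,
$\tilde\nabla_{V_i}V_j=\tilde\Gamma_{ij}^kV_k$, where the $\tilde\Gamma_{ij}^k$ are
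polynomials in $c$, $\tilde a$, $u_0$ and $Vu_0$. Hence $\tilde\Gamma$,
$V\tilde\Gamma$ and the components of $\widetilde{\Rm}$ are smooth functions of
\[
w=(\Pi,\,V\Pi,\,c,\,Vc,\,Ju_0).
\]
We have $u_0\in\cA^{\cG}_{\phg}\subset\cA^{\cG_\infty}_{\phg}$, so
$w\in\cA^{\cG_\infty}_{\phg}$ by Lemmas~\ref{lem:algebra}(b) and~\ref{lem:corners}.
In particular $\tilde\Gamma\in C^\infty_\cV$. It follows that a covariant tensor
has bounded $\tilde\nabla$-derivatives of all orders if and only if its components
lie in $C^\infty_\cV$. This gives the curvature bounds for $g_0$, and shows that
$u\in C^\infty_\cV$.

Finally, evaluate~\eqref{eq:shi} on $(V_k,V_l)$. The first term on the right is
$a^{ij}V_iV_ju_{kl}$ plus a smooth function of $(w,u,Vu)$, and the other terms are
smooth functions of $(w,u,Vu)$.
\end{proof}

\begin{thm}\label{thm:main}
Let $(M,\cV)$ be a Lie structure at infinity, and let $g_0$ be a $\cV$-metric that
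is polyhomogeneous with respect to a positive index family $\cG$. Let
$\lambda\in\mathbb R$, and let $g$ be a solution of~\eqref{eq:RDT} on $[0,T_*)$,
where $0<T_*\le\infty$. Then for every $T<T_*$,
\[
g\in\cA^{\cG_\infty}_{\phg}\big([0,T]\times M;\operatorname{Sym}^2({}^{\cV}T^*M)\big).
\]
\end{thm}

\begin{proof}
By Proposition~\ref{prop:form}, Theorem~\ref{thm:quasi} applies with
$\cE=\cG_\infty$.
\end{proof}

This proves Theorem~\ref{thm:intro}. When the initial metric is smooth up to the
boundary, one can also return to the Ricci flow by DeTurck's diffeomorphisms, as
in~\cite{Bah,Roc,Amm}.

\begin{cor}
If $g_0$ is a compatible metric, then every solution of~\eqref{eq:RDT} on $[0,T]$
is a smooth section of $\operatorname{Sym}^2({}^{\cV}T^*M)$ over $[0,T]\times M$.
The same holds for a complete Ricci flow on $[0,T]$, normalized or not, that has
bounded curvature and starts at $g_0$.
\end{cor}

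\begin{proof}
The first assertion is Theorem~\ref{thm:main} with
$\cG(H)=\mathbb N_0\times\{0\}$. For the second, we may assume $\lambda=0$ by
rescaling. Let $g$ be Shi's solution of~\eqref{eq:RDT}, with components $u$. By
the first assertion and Koszul's formula, $W$ is a smooth time-dependent element
of $\cV$. Thus $-W$ generates diffeomorphisms $\psi_t$ of $M$, and $\psi_t^*g$
solves the Ricci flow. Write $[V_i,W]=\gamma_i^jV_j$ with $\gamma$ smooth up to
the boundary. Then
\[
\partial_t\,\psi_t^*V_i=(\gamma_i^j\circ\psi_t)\,\psi_t^*V_j .
\]
This linear ordinary differential equation gives $\psi_t^*V_i=\beta_i^jV_j$, where
$\beta$ is smooth and invertible up to the boundary. So the components
$\beta^{-1}(u\circ\psi_t)(\beta^{-1})^{\mathsf T}$ of $\psi_t^*g$ are smooth up to
the boundary, and $\psi_t^*g$ is a compatible metric. Complete Ricci flows of
bounded curvature are unique~\cite{CZ}, so $\psi_t^*g$ is the given flow. Shi's
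existence time depends only on the dimension and the curvature bound. Restarting
finitely many times, on overlapping intervals, therefore covers $[0,T]$.
\end{proof}

\end{document}
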